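\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ord}[1]{\mathcal O\big(#1\big)}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\vel}{\mathbf q}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\sf Exact isochrons determine the initial thickness for the
lubrication model of a fluid film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lubrication model forecasts a fluid film from its thickness alone.
But the fluid also has an initial velocity, so the starting thickness
must be found by a projection. The projection is meant to give
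exponentially quick agreement with the real flow, yet it has been
constructed only as a formal series. We prove that an exact projection
exists for the Navier--Stokes equations with surface tension, in two and
three dimensions. The thickness may vary by order one, and the initial
velocity is small but independent of the aspect ratio. There is then a
lubrication state whose flow differs from the given flow by
$\mathcal O(e^{-\gamma t})$ for all time, with $\gamma$ independent of
the aspect ratio. No spectral gap is required: instead we estimate the
dual equation with a slowly decreasing decay rate. The projected
thickness has a complete asymptotic expansion, which confirms a formula
of Roberts and corrects one of Suslov \& Roberts. A pulse of forcing is
projected in the same way.
\end{abstract}

\tableofcontents

\section{Introduction}

Thin layers of viscous fluid coat solids, level out behind a paint brush
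and protect the eye and the lung \cite{Oron}. Usually one wants to know
their thickness and little else. When surface tension alone drives the
flow over a flat substrate, the thickness $\eta$ is forecast with the
nondimensional lubrication model
\begin{equation}
 \eta_t=-\tfrac13\nabla\cdot\big(\eta^3\nabla\Delta\eta\big)\,.
 \label{lub}
\end{equation}
The model has no place for the initial velocity, although that velocity
moves fluid about before viscosity destroys it.

Suslov \& Roberts \cite{SR}, following the geometric theory of
\cite{R89}, proposed to project the initial state along its
\emph{isochron}. This is the set of states whose futures differ from the
given one by a rapidly decaying exponential. The proper initial
thickness $h_0$ is found where the isochron meets the lubrication
states. From a formal solution of a dual equation they obtained, for
example, $h_0\approx\eta_0+\eta_0\eta_{0xx}$ for a film released from
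rest with thickness $\eta_0$. Roberts \cite{R06} later used a formal
normal form to derive
\begin{equation}
 h_0\approx\eta_0-\cR\,\nabla\cdot\int_0^{\eta_0}
 \big(y\eta_0-\tfrac12y^2\big)u_0\,dy\,,
 \label{first}
\end{equation}
where $u_0$ is the initial lateral velocity and $\cR$ is a Reynolds
number. Both calculations take for granted that isochrons exist and meet
the lubrication states.

Rigorous work has addressed a different question, the size of the
modelling error as the aspect ratio $\ep$ tends to zero. G\"unther \&
Prokert \cite{GP} justified the model for Stokes flow, and Ueno \&
Iguchi \cite{UI} treated prepared data on an incline. The closest result
is that of Yu \cite{Yu}, for two-dimensional Navier--Stokes films with
order one variations of thickness and initial velocity a small multiple
of $\ep$. There the thickness follows (\ref{lub}), started from
$\eta_0$, with an error $\Ord{\ep^2e^{-c\ep^4t}}$. Such a bound decays
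only as fast as the film itself levels. More terms of a series do not
cure this, since an error $\ep^N$ in a long wave outlasts
$e^{-\gamma t}$ after a time of order $N\log(1/\ep)$. True exponential
tracking is normally deduced from a gap in the spectrum
\cite[e.g.]{FST,HK}. Here the slow decay rates are about $|k|^4/3$ with
$k\in\ep\mathbb Z^d$, so their gaps shrink with $\ep$ while the
coefficients vary by order one.

The aim of this paper is to show that the projection nonetheless exists
exactly. For an initial velocity which is small, but need not vanish
with $\ep$, we find a thickness $h_0$ such that the fluid flow from the
lubrication state of $h_0$ satisfies
\begin{equation}
 \big|\text{given flow}-\text{flow from }h_0\big|=\Ord{e^{-\gamma t}}
 \quad\text{for all }t\ge0\,.
 \label{track}
\end{equation}
Neither $\gamma>0$ nor the constant depends upon $\ep$, and there is no
further error term. Theorem~\ref{T} in Section~\ref{Sic} is the precise
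statement. It also expands $h_0$ to every order, beginning with
(\ref{first}). For release from rest the expansion is
\begin{equation}
 h_0=\eta_0+\tfrac2{15}\cR\,\nabla\cdot
 \big(\eta_0^5\nabla\Delta\eta_0\big)+\Ord{\ep^6}\,,
 \label{rest}
\end{equation}
in place of the formula of \cite{SR}, which does not conserve fluid. The
terms displayed in (\ref{first}) and (\ref{rest}) are those that the
formal theory of \cite{R06} predicts. The new result is (\ref{track}).

Our proof also rests upon a dual equation. As the film levels, the decay
rates of its modes drift across any fixed threshold. We let the
threshold itself decrease slowly, so that all crossings go the same way.
The total drift is finite, and so the threshold stays above a positive
constant. Weights of this kind come from the logarithmic convexity
method \cite{AN}, and deducing existence from a weighted dual estimate
is standard in control theory \cite{FI}. Barbu \emph{et al.}\
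\cite{BRS} steer a Navier--Stokes flow exponentially onto a given
trajectory with finitely many controls, but those act for all time,
whereas we may choose only the initial thickness.
Section~\ref{Sflow} prepares the ground, Section~\ref{Sforce} treats a
pulse of forcing, and the Appendix proves the supporting estimates.

\section{The fluid flow and its slow expansion}
\label{Sflow}

The substrate has $d=1$ or $2$ lateral coordinates $x$, and the fluid
occupies $0<y<\eta(x,t)$. Scale lengths by the mean thickness and
velocities by the capillary speed, as in \cite{SR}. For a fixed
$\cR>0$ the velocity $\vel=(u,v)$ and the stress
$\tau=-pI+2\mathbb D\vel$, with $\mathbb D$ the symmetric gradient, obey
\begin{gather}
 \cR(\vel_t+\vel\cdot\operatorname{grad}\vel)=\operatorname{div}\tau\,,
 \qquad \operatorname{div}\vel=0\,,\qquad
 \vel=\mathbf0\ \text{ on }y=0\,,\label{ns}\\
 \tau\mathbf n=\big(\nabla\cdot\mathbf s(\nabla\eta)\big)\mathbf n\,,
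 \qquad \eta_t=v-u\cdot\nabla\eta\quad\text{on }y=\eta\,.\label{bc}
\end{gather}
Here $\mathbf s(a)=a/\sqrt{1+|a|^2}$, and $\nabla$ and $\Delta$ act
laterally. All fields have period $2\pi/\ep$ in each lateral coordinate.
Put $X=\ep x$ and $T=\ep^4t$.

The \emph{given state} has thickness $\eta_0(X)$, of mean one, and
lateral velocity $u_0(X,y)$. Both are smooth, $u_0(X,0)=0$, and
continuity fixes $v$. We assume $|\partial_yu_0|\le\delta$ for a small
$\delta$ independent of $\ep$. No compatibility with the stress
condition is needed. We also assume that the model predicts no rupture:
\begin{itemize}
\item[(A)] the solution $H_0(X,T)$ of (\ref{lub}) with initial value
$\eta_0$ exists for all $T\ge0$, is bounded away from zero, and is
bounded in every $C^k$.
\end{itemize}
Since
$\frac d{dT}\int|\nabla_XH_0|^2=-\frac23\int H_0^3|\nabla_X\Delta_XH_0|^2$,
Poincar\'e's inequality and interpolation then give
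$H_0-1=\Ord{e^{-2\nu T}}$ in every $C^k$, for all small enough
$\nu\in(0,\frac16)$. For $d=1$, (A) holds whenever
$\int_0^{2\pi}\eta_{0X}^2\,dX<6/\pi$: the same identity keeps
$\max|H_0-1|$ below one, and parabolic regularity applies \cite{BF}.
Positivity for a wider class, including $\eta_0=1+0.9\cos X$, is proved
in \cite{Yu}.

The \emph{lubrication state} of a thickness $h$ has lateral velocity
\begin{equation}
 u[h]=\big(yh-\tfrac12y^2\big)\nabla\Delta h\,,
 \label{state}
\end{equation}
with $v$ again fixed by continuity. More generally, $u[h]$ may be any
polynomial in $y$, $h$ and derivatives of $h$ which vanishes at $y=0$
and has at least three lateral derivatives in each term. This covers the
higher order approximations to the centre manifold in \cite{R96}, and
also the choice $u[h]=0$.

Constants $C$ and $c$ depend only upon $\cR$, $\eta_0$ and $u[\cdot]$.
Constants hidden in $\mathcal O$, and the smallness required of $\ep$,
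may also depend upon $u_0$ and the order of truncation. No constant
depends upon $\ep$ or $t$.

\paragraph{Flatten the fluid layer.}
Let $S$ be one period of the strip $0<z<1$, and let $\partial$ be the
gradient in $(x,z)$. Fix a smooth, compactly supported $\chi$ equal to
one on $[-1,1]$. Following the method of Beale \cite{Beale}, set
\[
 y=Y=\cE\eta=z\,\chi\big((1-z)|\nabla|\big)\eta\,,\qquad
 u=U/Y_z\,,\qquad v=W+u\cdot\nabla Y\,.
\]
Then $Q=(U,W)$ lies in the fixed space $\cV$ of divergence free $H^1(S)$
fields which vanish at $z=0$. Let $\cH$ be the closure of $\cV$ in
$L^2$, let $BQ=W|_{z=1}$, and let $\|\cdot\|_s$ be the $H^s$ norm with
Lebesgue measure. If $\Phi\in\cV$ corresponds to the physical field
$\varphi$, then (\ref{ns})--(\ref{bc}) have the weak form
$\eta_t=BQ$, $\cN(Q,\eta)=0$, where
\[
 \ip{\cN}{\Phi}=\int_{\rm fluid}\big[\cR(\vel_t+\vel\cdot
 \operatorname{grad}\vel)\cdot\varphi
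 +2\,\mathbb D\vel:\mathbb D\varphi\big]
 +\int\mathbf s(\nabla\eta)\cdot\nabla B\Phi\,dx\,.
\]

On a time interval $I$, a perturbation $w=(Q,\zeta)$, with $\zeta$ of
mean zero, and a forcing are measured respectively in
\begin{align*}
 \cX(I)&=\big[H^{2/5}(I;\cV)\cap H^{9/10}(I;\cH)\big]\times
 \big[H^{2/5}(I;H^{3/2})\cap H^{7/5}(I;H^{1/2})\big]\,,\\
 \cY(I)&=H^{2/5}(I;\cV')+H^{-1/10}(I;\cH')\,.
\end{align*}
The exponent $2/5$ is large enough for products and small enough to
avoid compatibility conditions. With $I_n=[n,n+2]$ and a weight
$\varpi(t)$, write
$\|\varpi w\|_\cX^2=\sum_{n\ge0}\varpi(n)^2\|w\|^2_{\cX(I_n)}$, and
likewise for $\cY$. Two more lateral derivatives are supplied by
$\Lambda=1-\ep^4\Delta$. A \emph{flow} is a weak solution with $Y_z>0$
and with $\Lambda(Q,\eta-1)\in\cX(I)$ for every bounded $I$.
Perturbations satisfy $\zeta_t=BQ$ unless we say otherwise.

\paragraph{Expand in two times.}
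For smooth functions of $X$, $\cE\eta$ differs from $z\eta$ by less than
every power of $\ep$, so put $Y=z\eta$ for the moment. Eliminate the
vertical components of $Q$ and $\Phi$ by continuity, and move all
lateral derivatives off $\Phi$ by parts. For each $X$ this leaves
\begin{equation}
\begin{gathered}
 \cR\eta^{-1}U_t+\eta^{-3}\mathsf AU-\ep^3\nabla_X\Delta_X\eta
 =\ep\,\mathsf n_2+\ep^2\mathsf n_1+\ep^5\mathsf n_0\,,\\
 \eta_t=-\ep\,\nabla_X\cdot\int_0^1U\,dz\,.
\end{gathered}
\label{red}
\end{equation}
The first equation holds in the dual of
$\mathsf V=\{\varphi\in H^1(0,1)^d:\varphi(0)=0\}$, and
$\ip{\mathsf AU}{\varphi}=\int_0^1U_z\cdot\varphi_z\,dz$. The term
$\mathsf n_2$ is quadratic in $U$, the term $\mathsf n_1$ is linear in
$U$ and $U_t$, and $\mathsf n_0$ depends only upon $\eta$ and vanishes
when $\eta$ is constant. Each is smooth in $\ep$ and has finitely many
$X$-derivatives. At most one $z$-derivative falls on $U$ and one on
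$\varphi$, and there are none in the terms with $U_t$.

As in the usual method for initial layers \cite{OM}, seek
\begin{align*}
 \eta&\sim\sum_{j\ge0}\ep^jH_j(X,T)+\sum_{j\ge1}\ep^j\theta_j(X,t)\,,\\
 U&\sim\sum_{j\ge3}\ep^jU^s_j(X,z,T)+\sum_{j\ge0}\ep^jU^l_j(X,z,t)\,.
\end{align*}
The slow sums must satisfy (\ref{red}) by themselves. Inverting
$\mathsf A$ at each order gives the $U_j^s$; with $H=\sum\ep^jH_j$,
\begin{equation}
 \sum\ep^jU_j^s=\ep^3\big(z-\tfrac12z^2\big)H^3\nabla_X\Delta_XH
 +\Ord{\ep^5}\,.
 \label{slow}
\end{equation}
Then $\partial_TH_j=-\nabla_X\cdot\int_0^1U^s_{j+3}\,dz$. For $j=0$ this
is (\ref{lub}). For $j\ge1$ it is the linearisation of (\ref{lub}) about
$H_0$, forced by the divergence of earlier terms. The linearised
operator converges exponentially to $\partial_T+\frac13\Delta_X^2$. Thus
for initial values of mean zero, energy estimates and induction show
that these $H_j$, the $U_j^s$ and their derivatives are
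$\Ord{e^{-2\nu T}}$.

Now subtract the slow equations and Taylor expand the slow terms about
$T=0$. The layer terms satisfy
\begin{equation}
 \cR\eta_0^{-1}\partial_tU_j^l+\eta_0^{-3}\mathsf AU_j^l=F_j\,,\qquad
 \theta_{j+1}=\int_t^\infty\nabla_X\cdot\int_0^1U_j^l\,dz\,dt'\,.
 \label{layer}
\end{equation}
The forcing $F_j$ involves the $U_i^l$ with $i<j$, the $\theta_i$ and
slow terms with $i\le j$, and powers of $t$. Each of its terms has a
layer term as a factor. The initial conditions are
$U_0^l=\eta_0u_0(X,z\eta_0)$ and, for $j\ge1$, $H_j=-\theta_j$ and
$U_j^l=-U_j^s$. So we find $\theta_j$, $H_j$, $U^s_{j+3}$ and $U_j^l$ in
that order.

The heat equation in (\ref{layer}) has least decay rate
$2\beta=\pi^2/(4\cR\max\eta_0^2)$. By the Laplace transform, an initial
value in $\mathsf V$ and a forcing in $H_t^{2/5}\mathsf V'+H_t^{-1/10}L^2$
give a solution in $H_t^{2/5}\mathsf V\cap H_t^{9/10}L^2$, with any
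exponential weight of rate below $2\beta$. Differentiating the equation
gives the same for all $X$-derivatives. The product rules in the
Appendix put each $F_j$ in the required space, so the induction closes.

Next construct a \emph{second} layer $(\tilde U^l,\tilde\theta)$ on the
\emph{same} slow series, by starting from a lubrication state. Define
\begin{equation}
 \eta_j(X)=H_j(X,0)+\tilde\theta_j(X,0)\qquad(j\ge1)\,,
 \label{coef}
\end{equation}
and require the total $U$ at $t=0$ to equal $h\,u[h]$ at $y=zh$, with
$h=\sum_{j\ge0}\ep^j\eta_j$. At order $j$ this condition involves only
$\eta_0,\dots,\eta_{j-3}$, so the construction is again recursive. It
gives $\tilde U_j^l=0$ for $j<3$, and each $\eta_j$ in (\ref{coef}) has
mean zero.

Truncate the thickness after order $J$, the slow velocity after order
$J+3$ and the layer velocity after order $J-1$. Call the slow sum $w^s$,
and the two complete sums $w^a$ and $\tilde w^a$. All three satisfy
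$\eta_t=BQ$ exactly. Restore $Y=\cE\eta$. By Taylor's theorem,
\begin{equation}
\begin{aligned}
 \|\Lambda\cN(w^s)\|_{\cY(I_n)}&=\Ord{\ep^{J-1}e^{-2\nu\ep^4n}}\,,\\
 \|\Lambda(\cN(w^a)-\cN(w^s))\|_{\cY(I_n)}&=\Ord{\ep^{J-1}e^{-\beta n}}\,,
\end{aligned}
\label{res}
\end{equation}
and the second bound also holds for $\tilde w^a$. One power of $\ep$ has
been lost to the size of the period cell.

\paragraph{Linearise about the slow flow.}
Let $\eta^s$ be the thickness of $w^s$. On the fluid domain below
$\eta^s$ define the symmetric operators
\begin{gather*}
 \ip{MQ}\Phi=\cR\int\vel\cdot\varphi\,,\qquad
 \ip{AQ}\Phi=2\int\mathbb D\vel:\mathbb D\varphi\,,\\
 \ip{K\zeta}{f}=\int\mathbf s'(\nabla\eta^s)\nabla\zeta\cdot\nabla f\,dx\,,
\end{gather*}
and put
\[
 L_0w=(MQ)_t+AQ+B^*K\zeta\,.
\]
The three quadratic forms are uniformly equivalent to $\|Q\|_0^2$,
$\|Q\|_1^2$ and $\|\nabla\zeta\|_0^2$. For $A$ this follows by adding
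Korn's inequality over columns of about unit width, on each of which
$\eta^s$ is nearly constant. With dots for time derivatives, and for some
fixed $C_1\ge1$,
\begin{equation}
 \pm\dot M\le\rho M\,,\quad\pm\dot A\le\rho A\,,\quad
 \pm\dot K\le\rho K\,,\qquad\rho=C_1\ep^4e^{-\nu T}\,.
 \label{drift}
\end{equation}
The essential fact is that $\int_0^\infty\rho\,dt=C_1/\nu$ does not
depend upon $\ep$.

We also need a right inverse $\ell$ of $B$. For $k\ne0$ put
$b=z^2e^{-|k|(1-z)}$ and
$\ell e^{ik\cdot x}=(ik|k|^{-2}b_z,\,b)e^{ik\cdot x}$. Direct
integration gives the first bound below, and the others are the usual
trace inequalities:
\begin{equation}
 \|\ell f\|_j\le C\big\||\nabla|^{-1}f\big\|_{j+1/2}\,,\qquad
 \|BQ\|_{j-1/2}\le C\|Q\|_j\qquad(j=0,1)\,.
 \label{lift}
\end{equation}
The following three results are proved in the Appendix.

\begin{lemma}\label{Lnon}
(a) Within distance $\ep^5$, in $\Lambda^{-1}\cX(I_n)$, of the segment
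joining $w^a$ to $\tilde w^a$, the first two derivatives of $\cN$ as a
map into $\Lambda^{-1}\cY(I_n)$ are $\Ord{\ep^{-8}}$. On $I_n$ the
maxima of $Q$, $\zeta$ and $\partial\cE\zeta$ are at most
$C\ep^{-4}\|\Lambda w\|_{\cX(I_n)}$.

(b) From $\cX(I_n)$ to $\cY(I_n)$, the operator
$\Lambda\cN'(w^a)\Lambda^{-1}-L_0$ has norm at most
$C\ep^3e^{-\nu\ep^4n}+C\delta e^{-\beta n}$. With $\tilde w^a$ in place
of $w^a$ its norm is $\Ord{\ep^3e^{-\nu\ep^4n}}$.
\end{lemma}

\begin{lemma}\label{Lloc}
(a) On an interval $I$ of length between $1$ and $4$, starting at $t_0$,
the initial value problem for $L_0w=F$, $\zeta_t=BQ+\sigma$, with
$\sigma$ of mean zero, has a unique solution, and
\[
 \|w\|_{\cX(I)}\le C\big(\|F\|_{\cY(I)}+\|\sigma\|_{H^{2/5}(I;H^{1/2})}
 +\|Q(t_0)\|_1+\|\zeta(t_0)\|_{3/2}\big)\,.
\]

(b) If $L_0w=F$, $\sigma=0$, $n\ge1$ and $I=[n-1,n+2]$, then
\[
 \|w\|_{\cX(I_n)}\le C\big(\|F\|_{\cY(I)}+\|Q\|_{L^2(I;\cV)}
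 +\|\zeta\|_{L^2(I;H^{1/2})}\big)\,.
\]

(c) For every $F$ there is a perturbation $w^\sharp$, zero at $t=0$, with
\[
 \|w^\sharp\|_{\cX(I_n)}+\|F-L_0w^\sharp\|_{H^{2/5}(I_n;\cV')}
 \le C\sum_{|j-n|\le4}\|F\|_{\cY(I_j)}\,.
\]
\end{lemma}

\begin{proposition}\label{Pflow}
If $\delta$ is small, $J\ge20$ and $\ep$ is small, then the given state
generates a unique flow $w^a+r$ for all time, and
$\|e^{\nu T}\Lambda r\|_\cX=\Ord{\ep^{J-6}}$.
\end{proposition}

In all linear estimates we first restrict the fields and test fields to
wavenumbers $|k|\le k_{\max}$. No constant in the estimates depends upon
$k_{\max}$, and weak limits remove the restriction.

\section{Project along the exact isochron}
\label{Sic}

The remainder $r$ in Proposition~\ref{Pflow} is tiny, but it persists
for times of order $\ep^{-4}$. An exact projection must reproduce it.
Our main result is that a choice of initial thickness is enough to do so.

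\begin{theorem}\label{T}
Fix $\cR>0$, a thickness $\eta_0$ satisfying (A), and the form of the
lubrication state $u[\cdot]$. There are $\delta,\gamma,\kappa>0$ with the
following property. Let $|\partial_yu_0|\le\delta$ and $N\ge0$. For all
small enough $\ep$ there is a thickness $h_0(x)$, of mean one and with
wavenumbers $|k|\le\kappa$, such that the flow $(\vel,\eta)$ from the
given state and the flow $(\tilde\vel,\tilde\eta)$ from the lubrication
state of $h_0$ exist for all time and satisfy
\begin{equation}
 \eta-\tilde\eta=\Ord{\ep e^{-\gamma t}}\,,\qquad
 \vel-\tilde\vel=\Ord{e^{-\gamma t}}\,.
 \label{main}
\end{equation}
Velocities are compared at the same point of $S$. Moreover,
\begin{equation}
 h_0=\sum_{j=0}^N\ep^j\eta_j+\Ord{\ep^{N+1}}\,,\qquad
 \tilde\eta=\sum_{j=0}^N\ep^j(H_j+\tilde\theta_j)
 +\Ord{\ep^{N+1}e^{-\nu T}}\,.
 \label{exp}
\end{equation}
All bounds are uniform in space and for $t\ge0$.
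\end{theorem}

We start with the linear problem. Let $\Pi$ project onto wavenumbers
$|k|\le\kappa$, and define the decreasing threshold $g$ by
\begin{equation}
 g(t)=g_0\exp\Big(-8\int_0^t\rho\Big)\ge\gamma=g_0e^{-8C_1/\nu}\,,
 \qquad\phi(t)=\int_0^tg\,.
 \label{rate}
\end{equation}

\begin{lemma}\label{Ldual}
Let $\Sigma$ be a linear map from the range of $\Pi$ to $\cV$ with
$\|\Sigma\zeta\|_1\le C\kappa\|\zeta\|_0$. For suitable
$\kappa\in(0,1]$ and $g_0\in(0,\beta/2]$, independent of $\ep$, the
problem
\begin{equation}
 L_0w=F\,,\qquad\zeta(0)=\Pi\zeta(0)\,,\qquad Q(0)=\Sigma\zeta(0)+Q_*
 \label{ctl}
\end{equation}
has a solution, linear in $(F,Q_*)$, such that
\begin{equation}
 \|e^\phi w\|_\cX\le C\big(\|\rho^{-1/2}e^\phi F\|_\cY+\|Q_*\|_1\big)
 \label{ctlb}
\end{equation}
whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
It suffices to find some solution obeying (\ref{ctlb}), since the
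solution of least norm is then linear in the data. By
Lemma~\ref{Lloc}(c) we may assume $\rho^{-1/2}e^\phi F\in L^2(\cV')$.

\emph{The dual equation.} Seek a displacement $\xi$ with $Q=\dot\xi$ and
$\zeta=B\xi$. With $\Gamma=B^*KB$ it must satisfy
$(M\dot\xi)_t+A\dot\xi+\Gamma\xi=F$. Its initial value $\xi_0\in\cV$ is
free, except that $B\xi_0=\Pi B\xi_0$. The dual operator is
\[
 \mathcal D\psi=(M\dot\psi)_t-(A\psi)_t+\Gamma\psi\,.
\]
Integration by parts turns (\ref{ctl}) into the requirement that
\begin{equation}
 \mathcal B(\xi,\xi_0;\psi)=\int_0^\infty\ip F\psi\,dt+\ip{MQ_*}{\psi(0)}
 \label{weak}
\end{equation}
for all smooth $\psi:[0,\infty)\to\cV$ of compact support, where
\[
 \mathcal B=\int_0^\infty\ip{\mathcal D\psi}{\xi}\,dt
 +\Big[\ip{M\dot\psi-A\psi}{\xi_0}-\ip{M\Sigma B\xi_0}{\psi}\Big]_{t=0}\,.
\]
Given $\psi=e^\phi\Psi$, we choose $(\xi,\xi_0)$ to make $\mathcal B$
positive. Write $\|\Psi\|_A^2=\ip{A\Psi}\Psi$, and similarly for other
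positive forms.

\emph{The integral term.} Put $D=A-2gM$, $G=\Gamma-gA+g^2M$ and
$R=\dot gM+g\dot M-\dot A$. Then
\[
 e^{-\phi}\mathcal D\psi=M\ddot\Psi-D\dot\Psi+G\Psi+\dot M\dot\Psi+R\Psi\,.
\]
Take $g_0$ so small that $D\ge A/2$. For the indefinite energy
$E=\frac12\|\dot\Psi\|_M^2+\frac12\ip{G\Psi}\Psi$ we have
\[
 -\ip{e^{-\phi}\mathcal D\psi}{\dot\Psi}=-\dot E+\|\dot\Psi\|_D^2
 -\tfrac12\ip{\dot M\dot\Psi}{\dot\Psi}+\tfrac12\ip{\dot G\Psi}\Psi
 -\ip{R\Psi}{\dot\Psi}\,.
\]
Choose $\xi=-\omega e^{-\phi}\dot\Psi$ with the bounded factor
$\omega=\exp\int_0^t\rho$. Integration by parts gives
$-\int\omega\dot E=E(0)+\int\omega\rho E$. By (\ref{drift}),
$\rho M-\dot M\ge0$. Also, because $\dot g=-8\rho g$,
\begin{align*}
 \rho G+\dot G&=(\rho\Gamma+\dot\Gamma)+g^2(\rho M+\dot M)
 -g(\rho A+\dot A)-\dot gD\\
 &\ge-2\rho gA+4\rho gA=2\rho gA\,.
\end{align*}
This inequality takes the place of a spectral gap. Finally
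$|\ip{R\Psi}{\dot\Psi}|\le\frac14\|\dot\Psi\|_A^2+C\rho^2\|\Psi\|_A^2$,
and $C\rho\le\gamma/2$ for small $\ep$. Hence
\begin{equation}
 \int_0^\infty\ip{\mathcal D\psi}{\xi}\,dt\ge E(0)+\int_0^\infty
 \big(\tfrac14\|\dot\Psi\|_A^2+\tfrac12\gamma\rho\|\Psi\|_A^2\big)\,dt\,.
 \label{carl}
\end{equation}

\emph{The initial terms.} At $t=0$ put $\Psi_1=\ell(1-\Pi)B\Psi$, and
choose $\xi_0=-\mu(\Psi-\Psi_1)$ with $0<\mu\le1$. This is admissible,
as $B\xi_0=-\mu\Pi B\Psi$. The initial terms of $\mathcal B$ become
\[
 \mu\ip{A(\Psi-\Psi_1)}\Psi-\mu\ip{M(\Psi-\Psi_1)}{\dot\Psi+g_0\Psi}
 +\mu\ip{M\Sigma\Pi B\Psi}\Psi\,.
\]
By (\ref{lift}), $\|\Psi_1\|_A\le C\kappa^{-2}\|\Psi\|_\Gamma$. Also
$E(0)\ge\frac12\|\dot\Psi\|_M^2+\frac12\|\Psi\|_\Gamma^2
-\frac12g_0\|\Psi\|_A^2$. So by Young's inequality the initial terms and
$E(0)$ together are at least
\[
 \big[\tfrac12\mu-\tfrac12g_0-C\mu(\mu+g_0+\kappa)\big]\|\Psi\|_A^2
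 +\big[\tfrac12-C\mu\kappa^{-4}\big]\|\Psi\|_\Gamma^2\,,
\]
with $C$ independent of $\kappa$, $\mu$ and $g_0$. Fix first $\kappa$,
then $\mu$, then $g_0$ so that this is at least
$\frac14\mu\|\Psi\|_A^2$.

\emph{Existence.} Let $\mathbb H$ be the Hilbert space of admissible
pairs $(\xi,\xi_0)$ with $e^\phi\xi\in L^2(\cV)$, and put
\[
 [\Psi]^2=\|\Psi(0)\|_1^2+\int_0^\infty
 \big(\|\dot\Psi\|_1^2+\rho\|\Psi\|_1^2\big)\,dt\,.
\]
The pair just chosen has norm at most $C[\Psi]$ and gives
$\mathcal B\ge c[\Psi]^2$. Therefore
$[\Psi]\le C\|\mathcal B(\cdot\,;\psi)\|_{\mathbb H'}$. The right-hand
side of (\ref{weak}) is at most $C\mathcal F[\Psi]$, where
$\mathcal F=\|\rho^{-1/2}e^\phi F\|_{L^2(\cV')}+\|Q_*\|_1$. By the
Hahn--Banach theorem, (\ref{weak}) has a solution in $\mathbb H$ of norm
at most $C\mathcal F$.

\emph{Regularity.} Solve the initial value problem with
$\zeta(0)=B\xi_0$ and $Q(0)=\Sigma B\xi_0+Q_*$ by Lemma~\ref{Lloc}(a).
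Then $\xi_0+\int_0^tQ$ also satisfies (\ref{weak}). Its difference $\xi^*$
from $\xi$ starts from zero and obeys
$M\dot\xi^*+A\xi^*=\int_0^t(\dot A-\Gamma)\xi^*$. For finite $k_{\max}$
the operator $\Gamma$ is bounded, so pairing with $\xi^*$ and using
Gronwall's inequality shows that $\xi^*=0$.

Now for a small fixed $\mu_1$ consider the positive energy
\[
 E_1=\tfrac12\|Q\|_M^2+\tfrac12\|\zeta\|_K^2+\mu_1\ip{MQ}\xi
 +\tfrac12\mu_1\|\xi\|_A^2\,.
\]
Up to terms bounded by $C\rho E_1$, its derivative is
$-\|Q\|_A^2+\mu_1\|Q\|_M^2-\mu_1\|\zeta\|_K^2+\ip F{Q+\mu_1\xi}$. Thus
\[
 \dot E_1+cE_1+c\|Q\|_1^2\le C\big(\|F\|_{\cV'}^2+\|\xi\|_1^2\big)\,,
\]
where $c$ does not depend upon $g_0$. Require also $2g_0\le c$. Since
$E_1(0)\le C\mathcal F^2$, we obtain
$\|e^\phi Q\|_{L^2(\cV)}\le C\mathcal F$. As
$\|\zeta\|_{1/2}\le C\|\xi\|_1$, Lemma~\ref{Lloc}(a,b) gives
(\ref{ctlb}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
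Take $J=N+30$, and let $w^a+r$ be the given flow. Exchange its initial
layer for the second one, but keep its remainder:
$\bar w=\tilde w^a+r$. Since $\cN(w^a+r)=0$,
\[
 \cN(\bar w)=\cN(\tilde w^a)-\cN(w^a)
 +\int_0^1\big[\cN'(\tilde w^a+sr)-\cN'(w^a+sr)\big]r\,ds\,.
\]
The slow residual $\cN(w^s)$ cancels from the first difference. In the
integral,
$\|\Lambda(\tilde w^a-w^a)\|_{\cX(I_n)}=\Ord{\ep^{-1}e^{-\beta n}}$. So
(\ref{res}), Lemma~\ref{Lnon}(a) and Proposition~\ref{Pflow} give
\begin{equation}
 \|\Lambda\cN(\bar w)\|_{\cY(I_n)}=\Ord{\ep^{J-15}e^{-\beta n}}\,.
 \label{fast}
\end{equation}
Observe that this residual decays at the fast rate, with no slow part.

Let $h=\Pi\sum_{j\le J}\ep^j\eta_j$, and let $\mathsf Q[h]$ be the
flattened velocity of its lubrication state. On the range of $\Pi$ we
have $\cE h=zh$, so $\mathsf Q[h]$ is a polynomial in $z$, $h$ and
derivatives of $h$. The mismatch
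$(Q_1,\zeta_1)=(\mathsf Q[h],h)-\bar w(0)$ is $\Ord{\ep^{J-1}}$ in
$\cV\times L^2$, together with its lateral derivatives. Remove it by
adding $(\dot\xi,B\xi)$ to $\bar w$, where
$\xi=\vartheta(t)(\ell\zeta_1+tQ_1)$ and $\vartheta$ is a cut-off equal
to one near $t=0$. This does not spoil (\ref{fast}).

Put $\Sigma=\Lambda\mathsf Q'[h]\Lambda^{-1}$. Each term of
$\mathsf Q'[h]\zeta$ has a lateral derivative on $\zeta$ or on $h$, so
$\|\Sigma\zeta\|_1\le C\kappa\|\zeta\|_0$ once $\ep\le\kappa$. Now
$\bar w+\Lambda^{-1}w$ is the flow from the lubrication state of
$h_0=h+\Lambda^{-1}\zeta(0)$ provided that $w$ solves (\ref{ctl}) with
\[
 F=L_0w-\Lambda\cN(\bar w+\Lambda^{-1}w)\,,\qquad
 Q_*=\Lambda\big(\mathsf Q[h_0]-\mathsf Q[h]\big)-\Sigma\zeta(0)\,.
\]
With Lemma~\ref{Ldual} this is a fixed point problem for $w$. At $w=0$
the right-hand side of (\ref{ctlb}) is $\Ord{\ep^{J-17}}$, by
(\ref{fast}). On the ball $\|e^\phi w\|_\cX\le\ep^{J-18}$ there are four
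contributions to the Lipschitz constant.
\begin{itemize}
\item The difference between $L_0$ and the linearisation at $\tilde w^a$
contributes $\Ord\ep$, by Lemma~\ref{Lnon}(b), since
$\rho^{-1/2}\ep^3e^{-\nu T}\le\ep$.
\item The shift from $\tilde w^a$ to $\bar w$ contributes
$\Ord{\ep^{J-16}}$, since $r$ decays like $e^{-\nu T}$.
\item The nonlinear part of $F$ contributes $\Ord{\ep^{J-28}}$, since
$\rho^{-1/2}e^{-\phi}\le\ep^{-2}$.
\item The quadratic term $Q_*$ contributes $\Ord{\ep^{J-18}}$, by
Bernstein's inequality.
\end{itemize}
The map is therefore a contraction of the ball. By Lemma~\ref{Lnon}(a)
and (\ref{rate}), the resulting correction is
$\Ord{\ep^{N+8}e^{-\gamma t}}$ pointwise.

The remainder $r$ is common to both flows. They differ only by this
correction, the compactly supported adjustment, and the two initial
layers. This proves (\ref{main}), and (\ref{exp}) follows from the form
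of $\tilde w^a$.
\end{proof}

It remains to read off the coefficients. When $F_j=0$, pairing
(\ref{layer}) with $\eta_0^3(z-\frac12z^2)$ and integrating in time gives
\begin{equation}
 \theta_{j+1}(X,0)=\cR\,\nabla_X\cdot\Big[\eta_0^2\int_0^1
 \big(z-\tfrac12z^2\big)U_j^l(X,z,0)\,dz\Big]\,.
 \label{shift}
\end{equation}
Several consequences are worth recording.
\begin{itemize}
\item \emph{General initial velocity.} Since $\tilde\theta_1=0$, we have
$\eta_1=-\theta_1(X,0)$. Thus (\ref{shift}) proves Roberts' formula
(\ref{first}), with error $\Ord{\ep^2}$.

\item \emph{The comparison flow is slow.} For the state (\ref{state}),
(\ref{slow}) shows that $\tilde U_j^l=0$ for $j\le4$, and so
$\tilde\theta_j=0$ for $j\le5$. By (\ref{exp}), the flow from $h_0$
follows the lubrication series $\sum\ep^jH_j$ from the very start, apart
from a transient of order $\ep^6$.

\item \emph{Release from rest.} Take $u_0=0$ and the state
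(\ref{state}). The first nonzero layer term starts from
$U_3^l=-\eta_0^3(z-\frac12z^2)\nabla_X\Delta_X\eta_0$, and $U_4^l=0$. As
$\int_0^1(z-\frac12z^2)^2dz=\frac2{15}$, (\ref{shift}) gives
(\ref{rest}). The fluid takes time to accelerate, and so the model must
start with ripples slightly \emph{larger} than the real ones. In
contrast, $\eta_0+\eta_0\eta_{0xx}$ lacks the volume
$\int\eta_{0x}^2\,dx$, so a forecast from it tends to the wrong flat
film.

\item \emph{Projection onto rest.} The choice $u[h]=0$ shows that each of
these moving films has the same future, in the sense of (\ref{main}), as
some film released from rest.

\item \emph{The coefficients are forced.} The expansion and
Proposition~\ref{Pflow} apply unchanged to data polynomial in $\ep$ with
mean thickness one. Suppose such a thickness first differs from
$\sum\ep^j\eta_j$ at order $i\ge1$. Then the slow series of its
lubrication state first differs in $H_i(X,0)$. At a small fixed $T$ the
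two flows are of order $\ep^i$ apart, which violates (\ref{main}).
\end{itemize}

\section{A pulse of forcing also projects}
\label{Sforce}

The projection of initial conditions is closely tied to the modelling of
forcing \cite{CR,SR}. For a force of short duration the tie is exact.
Let a smooth lateral body force $\mathbf f(X,t)$ act on the given flow,
with $|\mathbf f|\le\delta$ and $\mathbf f=0$ for $t\ge1$. A brief tilt
or jolt of the substrate is an example. Then Theorem~\ref{T} still holds,
with an \emph{unforced} comparison flow.

To see this, note that the Jacobian $Y_z$ cancels in the flattened force.
The weak equation becomes $\cN=\mathbf f$, where the right-hand side is
the integral over $S$ of $\mathbf f$ against the lateral part of $\Phi$.
It does not involve the unknowns, so $\cN'$ is unchanged. In the first
expansion put $F_0=\mathbf f$, which keeps $U_0^l$ of size $C\delta$, and
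leave the second expansion unforced. Then (\ref{res}) holds for
$\cN(w^a)-\mathbf f$, and the proofs of Proposition~\ref{Pflow} and
(\ref{fast}) go through with this substitution. The calculation of
(\ref{shift}) now gives
\[
 h_0=\eta_0-\nabla\cdot\Big[\cR\int_0^{\eta_0}
 \big(y\eta_0-\tfrac12y^2\big)u_0\,dy
 +\tfrac13\eta_0^3\int_0^1\mathbf f\,dt\Big]+\Ord{\ep^2}\,.
\]

\section{Conclusions}

The isochron of a slowly varying film does meet the lubrication states.
Finitely many Fourier modes of the initial thickness can be chosen so
that the ensuing flow approaches the given one at a rate independent of
the aspect ratio, and for all time. The formal series for the proper
initial condition is the asymptotic expansion of this exact projection.

The result has limits. The exact tracking is by the Navier--Stokes flow
from a lubrication state; the truncated model (\ref{lub}) describes that
flow only asymptotically, as in (\ref{exp}). We construct no invariant
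manifold, and do not claim that $h_0$ is unique beyond its expansion or
that $\gamma$ is optimal. The data are smooth and periodic, and the
initial velocity must be a small fraction of the capillary speed.

\appendix

\section{Energy estimates control the remainder}

\begin{proof}[Proof of Lemma~\ref{Lnon}]
Put $Z=(Q,\partial Y,\cE BQ)$, whose last entry is $Y_t$. We have
$\|\cE\zeta\|_j\le C\|\zeta\|_{j-1/2}$ for $j=0,1,2$. With (\ref{lift}),
this shows that $w\mapsto Z$ is bounded from $\cX(I)$ to
$H^{2/5}(I;H^1(S))\cap H^{9/10}(I;L^2(S))$. If $\Phi^v$ is the vertical
component of $\Phi$, then the surface tension term equals
\[
 \int_S\big[\partial_z\mathbf s(\nabla Y)\cdot\nabla\Phi^v
 -\big(\nabla\cdot\mathbf s(\nabla Y)\big)\partial_z\Phi^v\big]\,.
\]
The chain rule therefore gives
\begin{equation}
 \ip\cN\Phi=\int_S\big[(aZ_t+a\,\partial Z+a\,\partial Z\,\partial Z)
 \cdot\Phi+a\,\partial Z:\partial\Phi\big]\,,
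 \label{form}
\end{equation}
where each $a$ stands for some tensor polynomial in $Z$, $1/Y_z$ and
$(1+|\nabla Y|^2)^{-1/2}$.

For functions of $(t,z)$ write $H^{i,j}=H^i(I;H^j(0,1))$ and
$\mathcal A=H^{3/5,3/5}$. We use three rules.
\begin{itemize}
\item $H^{2/5,1}\cap H^{9/10,0}\subset\mathcal A\subset C^0$.
\item $\mathcal A$ is an algebra, and it multiplies both $H^{2/5,0}$ and
$H^{-1/10,0}$ into themselves.
\item The product of two members of $H^{2/5,0}$ lies in
$H^{1/5}(I;(H^{3/5})')$, which is contained in
$H^{2/5}(I;(H^1)')+H^{-1/10,0}$.
\end{itemize}
The inclusions are interpolation inequalities and their duals. The
products follow from the one-dimensional rule $H^i\cdot H^j\subset H^l$,
valid for $l\le\min(i,j)$, $i+j\ge0$ and $i+j-l>\frac12$. That rule is an
inequality for convolutions of the moduli of Fourier transforms, so it
may be applied to one variable at a time. For the same reason the rules
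hold with an additional factor $H^2$ in $x$, uniformly in the period,
because $d\le2$. They also hold when a background factor is measured in
$C^2$ in $x$ instead.

On the stated segment, $Y_z=H_0+\Ord\ep$ and $\nabla Y=\Ord\ep$ in the
background norm. So each $a$ is a convergent power series in the
perturbation. By the three rules, (\ref{form}) is an analytic map into
$\cY$, with bounded derivatives, in the norms with two extra lateral
derivatives. Those norms lie between $c$ and $C\ep^{-4}$ times the norms
defined with $\Lambda$. This proves (a).

For (b), apply the rules at each $x$ and then take the $L^2$ norm. Every
term of $\cN'(w^s)-L_0$ contains the slow velocity, $\eta^s_t$, or a
derivative of one of these, and so is bounded by $C\ep^3e^{-\nu T}$. The
first layer changes the background by at most
$(C\delta+\Ord\ep)e^{-\beta t}$, and the second by
$\Ord{\ep^3e^{-\beta t}}$. Finally, for any coefficient $a$,
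\[
 \Lambda a\Lambda^{-1}-a=-\ep^4(\Delta a+2\nabla a\cdot\nabla)\Lambda^{-1}\,,
 \qquad\|\ep^2\nabla\Lambda^{-1}\|\le1\,.
\]
Lateral derivatives of the slow coefficients are at most
$C\ep e^{-\nu T}$, and those of the layer coefficients are
$\Ord{\ep e^{-\beta t}}$. So conjugation by $\Lambda$ preserves the
stated bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lloc}]
(a) Uniqueness follows from the energy identity. For existence, subtract
the initial value, regarded as constant in time. The coefficients vary by
only $\Ord{\ep^4}$ on $I$, so by a Neumann series we may freeze them.
Extension by zero to $t<t_0$ is bounded on $H^{2/5}$ and $H^{-1/10}$. The
Laplace transform then gives, for $\operatorname{Re}\lambda\ge1$,
\[
 \lambda MQ+AQ+B^*K\zeta=F\,,\qquad\lambda\zeta=BQ+\sigma\,.
\]
For finite $k_{\max}$ this is solvable by the Lax--Milgram lemma. Put
$\|Q\|_{(\lambda)}=\|Q\|_1+|\lambda|^{1/2}\|Q\|_0$, let $\|F\|_*$ be the
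dual norm, and put $e=\|Q\|_1+\|\sigma\|_{1/2}+\|F\|_*$.

The second equation gives $|\lambda|\,\|\zeta\|_{1/2}\le Ce$. Pair the
first with $\ell|\nabla|\zeta$, whose $H^j$ norm is at most
$C\|\zeta\|_{j+1/2}$ for $j=0,1$. As
$\mathbf s'(\nabla\eta^s)=I+\Ord{\ep^2}$, this yields
$\|\zeta\|_{3/2}^2\le Ce\|\zeta\|_{3/2}+Ce^2$. Hence
$\|\zeta\|_{3/2}\le Ce$ and, by interpolation,
$|\lambda|\,\|\zeta\|_1^2\le Ce^2$. Pairing with $Q$ instead gives
\[
 \lambda\|Q\|_M^2+\|Q\|_A^2+\bar\lambda\|\zeta\|_K^2
 =\ip FQ+\ip{K\zeta}\sigma\,.
\]
Taking moduli shows that $\|Q\|_{(\lambda)}\le Ce$. The real part then
shows that $\|Q\|_1^2\le Ce(\|F\|_*+\|\sigma\|_{1/2})$. Consequently
\[
 \|Q\|_{(\lambda)}+\|\zeta\|_{3/2}+|\lambda|\,\|\zeta\|_{1/2}
 \le C\big(\|F\|_*+\|\sigma\|_{1/2}\big)\,.
\]
Multiply by $|\lambda|^{2/5}$ and apply the theorems of Plancherel and
Paley--Wiener.

(b) Apply (a) to $\vartheta w$, where $\vartheta(t)$ rises from $0$ to
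$1$ on $[n-1,n]$. The extra sources are
$\dot\vartheta MQ\in L^2(\cH')$ and $\sigma=\dot\vartheta\zeta$. The
latter is bounded in $H^1(I;H^{1/2})$ because $\zeta_t=BQ$.

(c) By a partition of unity write $F=\sum F^j$, with $F^j$ supported in
$I_j$. Solve $L_0w^j=F^j$ on $[j,j+4]$ from zero data, and put
$\xi^j=\int_j^tQ^j$. Let $\vartheta_j$ fall from $1$ to $0$ on
$[j+2,j+3]$, and take
$w^\sharp=\sum\big((\vartheta_j\xi^j)_t,\vartheta_jB\xi^j\big)$. Then
\[
 L_0w^\sharp-F=\sum\big[\dot\vartheta_jA\xi^j
 +(\dot\vartheta_jM\xi^j)_t+\dot\vartheta_jMQ^j\big]\,,
\]
and (a) bounds each term as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pflow}]
First consider $L_0w=F$ with $F\in L^2(\cV')$. By (\ref{lift}) and
$|k|\ge\ep$,
\[
 \|\ell\zeta\|_1\le C\ep^{-2}\|\nabla\zeta\|_0\,,\quad
 \|\ell BQ\|_0\le C\ep^{-1}\|Q\|_1\,,\quad
 \|\zeta\|_{1/2}\le C\ep^{-1}\|\nabla\zeta\|_0\,.
\]
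Let
$E_2=\frac12\|Q\|_M^2+\frac12\|\zeta\|_K^2+\mu_2\ep^4\ip{MQ}{\ell\zeta}$.
Up to terms bounded by $2\rho E_2$, its derivative is
\[
 -\|Q\|_A^2+\ip FQ+\mu_2\ep^4\big[-\|\zeta\|_K^2+\ip{F-AQ}{\ell\zeta}
 +\ip{MQ}{\ell BQ}\big]\,.
\]
So for a small fixed $\mu_2$ there is a $\nu_1>0$, independent of $\nu$,
with
\[
 \dot E_2+\tfrac12\|Q\|_A^2+4\nu_1\ep^4E_2\le2\rho E_2+C\|F\|_{\cV'}^2\,.
\]
We fix $\nu\le\nu_1$. For $m\ge2$ take the weight
$\varpi=\exp(\nu T-m\int_0^t\rho)$, which is comparable to $e^{\nu T}$.
Multiply by $\varpi^2$ and integrate:
\[
 \int_0^\infty\varpi^2\big[\|Q\|_1^2+(\ep^4+m\rho)\|\nabla\zeta\|_0^2\big]dt
 \le C\int_0^\infty\varpi^2\|F\|_{\cV'}^2\,dt+CE_2(0)\,,
\]
with $C$ independent of $m$.

For general $F$, first subtract the $w^\sharp$ of Lemma~\ref{Lloc}(c),
and afterwards apply Lemma~\ref{Lloc}(a,b). With
$\mathcal F=\|\varpi F\|_\cY+\|Q(0)\|_1+\|\zeta(0)\|_{3/2}$, and $\ep$
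small in terms of $m$, we find
\begin{gather*}
 \|\varpi w\|_\cX\le C\ep^{-3}\mathcal F\,,\qquad
 \|\ep^3e^{-\nu T}\varpi w\|_\cX\le C(\ep^3+m^{-1/2})\mathcal F\,,\\
 \|e^{-\beta t}\varpi w\|_\cX\le C\mathcal F\,.
\end{gather*}
The second bound uses $\ep^2e^{-\nu T}\le\rho^{1/2}$. The third uses
$\|\zeta(t)\|_{1/2}\le\|\zeta(0)\|_{1/2}+C\int_0^t\|Q\|_1$.

By Lemma~\ref{Lnon}(b), the operator
$L_1=\Lambda\cN'(w^a)\Lambda^{-1}-L_0$ therefore satisfies
$\|\varpi L_1w\|_\cY\le C(\ep^3+m^{-1/2}+\delta)\mathcal F$. Fix $m$
large and $\delta$ small, so that this is at most $\mathcal F/2$. A
Neumann series then solves the initial value problem for $L_0+L_1$, with
a solution operator of norm $\Ord{\ep^{-3}}$.

By (\ref{res}), $\|\varpi\Lambda\cN(w^a)\|_\cY=\Ord{\ep^{J-3}}$, and the
error of $w^a$ in the initial data is $\Ord{\ep^{J-1}}$. By
Lemma~\ref{Lnon}(a), the nonlinear terms are quadratic with constant
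$\Ord{\ep^{-8}}$. For $J\ge20$ the contraction principle gives $r$ with
$\|\varpi\Lambda r\|_\cX=\Ord{\ep^{J-6}}$.

For uniqueness, suppose a second flow agrees with this one up to time
$t_0$. Extend their difference $w$ by zero to earlier times. On
$t<t_0+s$ it coincides with $w-w(\cdot-s)$, so its norm there, defined as
the least norm of an extension, tends to zero with $s$. For small $s$,
Lemma~\ref{Lnon} bounds $L_0\Lambda w$ by a small multiple of that norm.
Lemma~\ref{Lloc}(a) then forces $w=0$ up to time $t_0+s$. The same
argument applies to the comparison flow of Theorem~\ref{T}.
\end{proof}

\end{document}
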